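\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{\sc Notation}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\HM}{{^{H}\mathfrak{M}_{H}^{H}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}

\allowdisplaybreaks

\begin{document}
\title{Detecting preantipodes on simple comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

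\begin{abstract}
The structure theorem for right dual quasi-Hopf bicomodules over a dual
quasi-bialgebra $H$ holds exactly when $H$ has a preantipode, a map subject to
three identities. We prove that it is enough to have such a map on the
coradical. When the simple comodules have bounded dimension, it is enough to
have a map which kills no simple subcoalgebra and satisfies a single identity,
in which the reassociator does not occur. When $H$ is finite-dimensional, it is
enough that $0$ and $H$ be the only subcoalgebras which are right ideals. The
last two criteria fail for arbitrary $H$. Our method also shows that a finite
ring category is rigid if and only if its Grothendieck ring is transitive.
\end{abstract}

\keywords{Dual quasi-bialgebras, preantipode, structure theorem, coradical,
rigid monoidal categories}
\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be the bialgebra of a monoid. The structure theorem for Hopf modules
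holds over $H$ precisely when the monoid is a group, and to verify this one only
needs a right inverse for each element. The same test, applied to the grouplike
elements, works for every pointed bialgebra, since by a lemma of Takeuchi
\cite{Ta} convolution invertibility can be checked on the coradical.

For a dual quasi-bialgebra $H$, the structure theorem is the assertion that the
functor $(-)\otimes H:{^{H}\M}\rightarrow \HM$ is an equivalence. Schauenburg
\cite[Theorem 2.6]{Sch} showed that it holds if and only if all
finite-dimensional comodules have duals. Ardizzoni and Pavarin
\cite[Theorem 3.9]{AP} proved that it is equivalent to the bijectivity of one
component $\widehat{\epsilon}_{H}$ of the counit, and also to the existence of a
preantipode $S:H\rightarrow H$. Later Saracco \cite{Sa} reconstructed the
preantipode from the duals and, for ordinary bialgebras, Stroi\'{n}ski and
Zorman \cite{SZ} read the structure theorem as saying that certain lax module
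functors are strong. In the quasi setting all these criteria involve the
reassociator $\omega$. We ask how much of the elementary test for monoids
survives.

For arbitrary $H$, we show in Theorem \ref{thm:coradical} that the preantipode
is needed only on the coradical $H_{0}$, and that the bijectivity of
$\widehat{\epsilon}_{H}$ can be replaced by the surjectivity of its analogue for
$H_{0}$. Our main result, Theorem \ref{thm:main}, concerns the case when the
simple comodules have bounded dimension, with no restriction on their number or
on the size of $H$. It says that the structure theorem holds as soon as
$V\otimes H$ has a non-zero coinvariant element for each simple right comodule
$V$. Equivalently, two of the three axioms of a preantipode can be replaced by
the requirement that $S$ kill no simple subcoalgebra. In particular the
existence of a preantipode does not depend on $\omega$. In several cases, which
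include all finite-dimensional $H$, Theorem \ref{thm:simple} reduces the
criterion to the exact analogue of the test for monoids: $1_{H}\in DH$ for each
simple subcoalgebra $D$.

The proofs rest on a maximum principle which applies to abstract monoidal
categories. It yields Theorem \ref{thm:finite}: a finite abelian monoidal
category with exact tensor product and simple unit $\one$ is rigid if and only
if, for each simple $X$, some $X\otimes Y$ has $\one$ as a composition factor.
Thus a finite semisimple monoidal category with simple unit which is weakly
rigid in the sense of \cite[Section 5.3]{BK} is rigid. The closest earlier
results we know need a braiding. Etingof and Penneys \cite[Corollary 1.3]{EP}
proved that semisimple weakly rigid braided categories of moderate growth are
rigid, and McRae \cite{McR} gives a non-semisimple version for pivotal braided
categories. Their method is different from ours, and it covers infinite
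categories and, in \cite{McR}, tensor products not assumed to be exact.

Finally, Example \ref{ex:crystal} shows that for arbitrary $H$ no criterion can
be independent of $\omega$: the Hopf algebra $\mathcal{O}(SL_{2})$ carries a
reassociator for which there is no preantipode.

\section{Preliminaries}

Here we fix our conventions and state the known results we rely on.

\begin{notation}
We work over an arbitrary field $\Bbbk$. Comultiplications and coactions are
written $h_{1}\otimes h_{2}$, $v_{0}\otimes v_{1}$ and $v_{-1}\otimes v_{0}$.
The coradical $H_{0}$ of a coalgebra $H$ is the direct sum of its simple
subcoalgebras. As a right comodule, each simple subcoalgebra is a direct sum of
copies of one simple comodule, and all simple right comodules arise in this way.
\end{notation}

\subsection{Ring categories}

By a \emph{ring category} (cf.\ \cite[Section 4.2]{EGNO}) we mean a
$\Bbbk$-linear abelian monoidal category $\cC$ with objects of finite length,
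finite-dimensional morphism spaces, bilinear and biexact tensor product, and
simple unit $\one$. Constraints are omitted from formulas in $\cC$. We call
$\cC$ \emph{finite} if, as a linear category, it is equivalent to the category
of finite-dimensional modules over a finite-dimensional algebra.

Suppose that $e:X\otimes Y\rightarrow \one$ and $c:\one\rightarrow Y\otimes X$
satisfy
\begin{equation}
(e\otimes X)(X\otimes c)=\Id_{X},\qquad (Y\otimes e)(c\otimes Y)=\Id_{Y}.
\label{eq:zigzag}
\end{equation}
Then $Y$ is a \emph{right dual} of $X$ and $X$ is a \emph{left dual} of $Y$. The
category is \emph{rigid} if each object has both duals. We write $\cC^{\op}$ for
the ring category with reversed arrows and the same tensor product. Right duals
in $\cC^{\op}$ are left duals in $\cC$.

\begin{definition}
A ring category $\cC$ is \emph{transitive} if for each simple $X$ there is an
object $Y$ such that $\one$ is a composition factor of $X\otimes Y$. A
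\emph{dimension function} on $\cC$ assigns to each object $X$ a real number
$d(X)$, positive for $X\neq 0$, so that $d$ is additive on short exact sequences
and $d(X\otimes Y)=d(X)d(Y)$.
\end{definition}

By exactness, $Y$ can be taken simple. Both notions depend only on the
Grothendieck ring with its basis of simple objects, so they pass to $\cC^{\op}$.

\subsection{Dual quasi-Hopf bicomodules}

We follow \cite[Section 2]{AP}. A \emph{dual quasi-bialgebra} is a coalgebra $H$
with a unital multiplication, such that multiplication and unit are coalgebra
maps, together with a convolution invertible unital $3$-cocycle
$\omega:H^{\otimes 3}\rightarrow \Bbbk$, the \emph{reassociator}, such that
\begin{equation}
h_{1}(k_{1}l_{1})\,\omega(h_{2}\otimes k_{2}\otimes l_{2})
=\omega(h_{1}\otimes k_{1}\otimes l_{1})\,(h_{2}k_{2})l_{2}.
\label{eq:quasi}
\end{equation}
The finite-dimensional right comodules form a ring category $\M_{f}^{H}$, with
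dimension function $\dim_{\Bbbk}$ and associativity constraint
\begin{equation}
(u\otimes v)\otimes w\longmapsto u_{0}\otimes (v_{0}\otimes w_{0})\,
\omega(u_{1}\otimes v_{1}\otimes w_{1}).
\label{eq:constraint}
\end{equation}

An object of $\HM$ is an $H$-bicomodule $M$ with a unital bicolinear right
action $M\otimes H\rightarrow M$ such that
\begin{equation}
m_{0}(h_{1}l_{1})\,\omega(m_{1}\otimes h_{2}\otimes l_{2})
=\omega(m_{-1}\otimes h_{1}\otimes l_{1})\,(m_{0}h_{2})l_{2}.
\label{eq:module}
\end{equation}
Kernels and cokernels in $\HM$ are those of the underlying linear maps. The
functor $F=(-)\otimes H:{^{H}\M}\rightarrow \HM$ has the right adjoint
$G=(-)^{coH}$, which takes right coinvariants. The right coaction of $F(N)$ is
$N\otimes \Delta$. The unit of the adjunction is an isomorphism, and the counit
is $\epsilon_{M}:M^{coH}\otimes H\rightarrow M$, $m\otimes h\mapsto mh$.

Each right comodule $V$ gives an object $V\hot H$ of $\HM$, namely $V\otimes H$
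with
\begin{gather*}
\rho^{l}(v\otimes h)=h_{1}\otimes (v\otimes h_{2}),\qquad
\rho^{r}(v\otimes h)=(v_{0}\otimes h_{1})\otimes v_{1}h_{2}, \\
(v\otimes h)l=v_{0}\otimes h_{1}l_{1}\,\omega(v_{1}\otimes h_{2}\otimes l_{2}).
\end{gather*}
It is generated by the elements $v\otimes 1_{H}$. We set
$\widehat{\epsilon}_{H}:=\epsilon_{H\hot H}$.

\begin{definition}
\cite[Definition 3.6]{AP} A \emph{preantipode} is a linear map
$S:H\rightarrow H$ such that, for all $x\in H$,
\begin{align}
S(x_{2})_{1}\otimes x_{1}S(x_{2})_{2}&=S(x)\otimes 1_{H}, \label{S1} \\
S(x_{1})_{1}x_{2}\otimes S(x_{1})_{2}&=1_{H}\otimes S(x), \label{S2} \\
\omega(x_{1}\otimes S(x_{2})\otimes x_{3})&=\varepsilon(x). \label{S3}
\end{align}
\end{definition}

\begin{theorem}
\label{thm:known}
\textup{(\cite[Theorem 3.9]{AP}, \cite[Theorem 2.6]{Sch}; see also \cite{Sa}.)}
Each of the following conditions holds if and only if $(F,G)$ is an equivalence:
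$\widehat{\epsilon}_{H}$ is bijective; $H$ has a preantipode; every object of
$\M_{f}^{H}$ has a left dual.
\end{theorem}

\section{The role of the coradical}

We first weaken each condition of Theorem \ref{thm:known}, with no assumption
on $H$.

\begin{theorem}
\label{thm:coradical}
For any dual quasi-bialgebra $H$, the following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] The adjunction $(F,G)$ is an equivalence.
\item[$(ii)$] $M^{coH}\neq 0$ for every non-zero $M\in \HM$.
\item[$(iii)$] $\epsilon_{H_{0}\hot H}$ is surjective.
\item[$(iv)$] There is a linear map $S:H_{0}\rightarrow H$ satisfying
\eqref{S1}, \eqref{S2} and \eqref{S3} for all $x\in H_{0}$.
\item[$(v)$] Every simple object of $\M_{f}^{H}$ has a left dual.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, $(i)$ implies $(iv)$ and $(v)$.

$(iv)\Rightarrow (iii)$ For $x\in H_{0}$, the element $x_{1}\otimes S(x_{2})$ of
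$H_{0}\hot H$ is coinvariant by \eqref{S1}. So the image of the counit contains
\begin{align*}
(x_{1}\otimes S(x_{2}))x_{3}
&=x_{1}\otimes S(x_{3})_{1}x_{4}\,\omega(x_{2}\otimes S(x_{3})_{2}\otimes x_{5}) \\
&\overset{\eqref{S2}}{=}x_{1}\otimes 1_{H}\,\omega(x_{2}\otimes S(x_{3})\otimes x_{4})
\overset{\eqref{S3}}{=}x\otimes 1_{H}.
\end{align*}
Being a subobject, this image is the whole of $H_{0}\hot H$.

$(v)\Rightarrow (iii)$ It suffices to show that $\epsilon_{V\hot H}$ is
surjective for $V$ simple. Let $W$ be a left dual of $V$, with
$e:W\otimes V\rightarrow \Bbbk$ and $c(1)=v^{i}\otimes w^{i}\in V\otimes W$
(summation understood). For $u\in V$, the map $j_{u}:W\rightarrow H$,
$w\mapsto e(w_{0}\otimes u)w_{1}$, is right colinear, so that
$v^{i}\otimes j_{u}(w^{i})$ is coinvariant. For $v\in V$, the colinearity of $e$
and then \eqref{eq:zigzag} and \eqref{eq:constraint} give
\begin{align*}
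(v^{i}\otimes j_{v_{0}}(w^{i}))v_{1}
&=v_{0}^{i}\otimes e(w_{0}^{i}\otimes v_{0})\,w_{1}^{i}v_{1}\,
\omega(v_{1}^{i}\otimes w_{2}^{i}\otimes v_{2}) \\
&=v_{0}^{i}\,e(w_{0}^{i}\otimes v_{0})\,
\omega(v_{1}^{i}\otimes w_{1}^{i}\otimes v_{1})\otimes 1_{H}=v\otimes 1_{H}.
\end{align*}

$(iii)\Rightarrow (ii)$ Suppose that $M\neq 0$ and $M^{coH}=0$. Since $M$ has a
simple right subcomodule, there is a non-zero right colinear map
$f:H_{0}\rightarrow M$. Define
\begin{align*}
\theta &:H_{0}\hot H\rightarrow M, & \theta(x\otimes y)&:=f(x)y, \\
\gamma &:H_{0}\hot H\rightarrow H\otimes H\otimes M, &
\gamma(x\otimes y)&:=f(x)_{-1}\otimes y_{1}\otimes f(x)_{0}y_{2}.
\end{align*}
The map $\gamma$ is right colinear if $H$ coacts on the target through $M$
alone. Hence $\gamma$ vanishes on coinvariant elements. Now
\[
\theta((x\otimes y)l)=f(x_{1})(y_{1}l_{1})\,\omega(x_{2}\otimes y_{2}\otimes l_{2})
\overset{\eqref{eq:module}}{=}
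\omega(f(x)_{-1}\otimes y_{1}\otimes l_{1})\,(f(x)_{0}y_{2})l_{2},
\]
and the last term is a linear function of $\gamma(x\otimes y)\otimes l$. Thus
$\theta$ vanishes on the image of $\epsilon_{H_{0}\hot H}$, that is, $\theta=0$.
Taking $y=1_{H}$ we get $f=0$, a contradiction.

$(ii)\Rightarrow (i)$ Let $M\in \HM$. Since the unit is invertible, so is
$G(\epsilon_{M})$. Hence $\ker \epsilon_{M}$ has no non-zero coinvariants, and
it is zero. We obtain an exact sequence
$0\rightarrow FG(M)\rightarrow M\rightarrow Q\rightarrow 0$ in $\HM$. It splits
as a sequence of right comodules, because $FG(M)$ is cofree. Therefore $Q^{coH}$
is the cokernel of $G(\epsilon_{M})$, which is zero. So $Q=0$ and $\epsilon_{M}$
is bijective.
\end{proof}

\begin{remark}
For ordinary bialgebras, $(iv)\Rightarrow (i)$ follows from Takeuchi's lemma.
In view of Theorem \ref{thm:known}, $(v)\Rightarrow (i)$ is a form of the known
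principle that extensions of rigid objects are rigid, see \cite[Section 4]{EP}
and \cite[Appendix C]{CS}.

In $(iii)$ one cannot replace $H_{0}$ by $H$. Indeed, Nichols \cite{Ni} found a
Hopf algebra $K$ with a bi-ideal $I$ which is not a Hopf ideal. The bialgebra
$H=K/I$ has no antipode, and for trivial $\omega$ a preantipode is an antipode.
Yet $\widehat{\epsilon}_{H}$ is surjective, since $\widehat{\epsilon}_{K}$ is
surjective and the surjection $K\hot K\rightarrow H\hot H$ preserves
coinvariants and is compatible with the actions.
\end{remark}

\section{A maximum principle}

In this section we produce duals in a ring category without solving
\eqref{eq:zigzag} directly. Call a ring category $\cC$ with a dimension function
$d$ \emph{admissible} if it is transitive and $d$ takes only finitely many
values on simple objects. Then $\cC^{\op}$ is admissible too. An additive
functor $\Phi:\cC\rightarrow \cC$ is \emph{bounded} if there is a constant $b$
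such that $d(\Phi X)\leq b\,d(X)$ for all $X$.

The next lemma is modelled on the maximum principle for subharmonic functions on
a Markov chain. The device of maximizing a normalized rank also appears in
Skryabin's freeness theorems \cite{Sk}.

\begin{lemma}
\label{lem:max}
Let $\cC$ be admissible and let $\Phi:\cC\rightarrow \cC$ be a bounded left
exact functor such that
\begin{equation}
d(\Phi X)\,d(Y)\leq d(\Phi(X\otimes Y))\qquad \text{for all }X,Y\in \cC.
\label{eq:sub}
\end{equation}
Then $d(\Phi Z)=d(\Phi \one)\,d(Z)$ for all $Z$. In particular, $\Phi \one=0$
implies $\Phi=0$.
\end{lemma}

\begin{proof}
As $X$ runs over the simple objects, the numbers $d(\Phi X)$ are bounded, and
each is a sum of terms taken from a fixed finite set of positive numbers. So
they form a finite set, and $d(\Phi X)/d(X)$ attains its maximum $\mu$ at some
simple $X$. If $Z$ has composition factors $Z_{1},\dots,Z_{n}$, left exactness
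gives
\begin{equation}
d(\Phi Z)\leq \sum_{i}d(\Phi Z_{i})\leq \sum_{i}\mu\,d(Z_{i})=\mu\,d(Z).
\label{eq:upper}
\end{equation}
Choose $Y$ such that $\one$ is a composition factor of $Z=X\otimes Y$. By
\eqref{eq:sub} we have $d(\Phi Z)\geq \mu\,d(Z)$, so equality holds throughout
\eqref{eq:upper}. Hence $d(\Phi Z_{i})=\mu\,d(Z_{i})$ for each $i$, and in
particular $d(\Phi \one)=\mu$. Now let $Z$ be arbitrary. Applying \eqref{eq:sub}
to the pair $(\one,Z)$ we get $\mu\,d(Z)\leq d(\Phi Z)$, and \eqref{eq:upper} is
the reverse inequality.
\end{proof}

A \emph{lax module functor} is an additive functor $\Phi:\cC\rightarrow \cC$
with natural morphisms $\phi_{X,Y}:\Phi(X)\otimes Y\rightarrow \Phi(X\otimes Y)$
such that
\begin{equation}
\phi_{X,\one}=\Id,\qquad
\phi_{X,Y\otimes Z}=\phi_{X\otimes Y,Z}\circ (\phi_{X,Y}\otimes Z).
\label{eq:lax}
\end{equation}
For the relation of such functors to Hopf bicomodules and to rigidity, see
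\cite{SZ}.

\begin{proposition}
\label{pro:strong}
Let $\cC$ be admissible and let $(\Phi,\phi)$ be a bounded left exact lax module
functor. Then every $\phi_{X,Y}$ is an isomorphism.
\end{proposition}

\begin{proof}
Fix $X$ and set $K(Y):=\ker \phi_{X,Y}\subseteq \Phi(X)\otimes Y$. The functor
$K$ is bounded. It is left exact, being the kernel of a natural transformation
between left exact functors. By \eqref{eq:lax}, we have $K(\one)=0$ and
$K(Y)\otimes Z\subseteq K(Y\otimes Z)$. Lemma \ref{lem:max} gives $K=0$.

Thus all the $\phi_{X,Y}$ are monomorphisms, so $\Phi$ itself satisfies
\eqref{eq:sub}. By Lemma \ref{lem:max} again, $d$ takes the value
$d(\Phi \one)d(X)d(Y)$ on both the source and the target of $\phi_{X,Y}$. Hence
the cokernel of $\phi_{X,Y}$ is zero.
\end{proof}

\begin{corollary}
\label{cor:adjoint}
Let $\cC$ be admissible and $X\in \cC$. If $X\otimes(-)$ has a bounded right
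(respectively left) adjoint $R$, then $R(\one)$ is a right (respectively left)
dual of $X$.
\end{corollary}

\begin{proof}
Passing to $\cC^{\op}$ exchanges the two statements, so let $R$ be a right
adjoint, with counit $\kappa_{B}:X\otimes R(B)\rightarrow B$. Then $R$ is left
exact. Let $\phi_{B,B'}:R(B)\otimes B'\rightarrow R(B\otimes B')$ correspond to
$\kappa_{B}\otimes B'$ under the adjunction. The identities \eqref{eq:lax} hold,
because in each of them the two sides correspond to the same morphism. Put
$Y:=R(\one)$ and $e:=\kappa_{\one}$. By Proposition \ref{pro:strong},
$\phi_{\one,B}$ is invertible. This means that
\begin{equation}
\Hom(Z,Y\otimes B)\rightarrow \Hom(X\otimes Z,B),\qquad
g\mapsto (e\otimes B)(X\otimes g),
\label{eq:bend}
\end{equation}
is bijective for all $Z$ and $B$. Let $c:\one\rightarrow Y\otimes X$ be the
preimage of $\Id_{X}$. The first identity in \eqref{eq:zigzag} holds by
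construction. It implies that \eqref{eq:bend} sends both
$(Y\otimes e)(c\otimes Y)$ and $\Id_{Y}$ to $e$, whence the second identity.
\end{proof}

If $\cC$ is not finite, the existence of an adjoint is not known in advance. We
obtain it from a further application of Lemma \ref{lem:max}.

\begin{theorem}
\label{thm:pairing}
Let $\cC$ be admissible and let $X$ be simple. If there is a non-zero morphism
$X\otimes Y\rightarrow \one$ for some $Y$, then $X$ has a right dual. If there
is a non-zero morphism $\one\rightarrow X\otimes Y$ for some $Y$, then $X$ has a
left dual.
\end{theorem}

\begin{proof}
The second statement is the first one for $\cC^{\op}$. Let
$e:X\otimes Y\rightarrow \one$ be non-zero. In a composition series of $Y$, let
$Y_{j}$ be the first term such that $e$ is non-zero on $X\otimes Y_{j}$.
Replacing $Y$ by $Y_{j}/Y_{j-1}$, we may assume that $Y$ is simple.

We first show that the map \eqref{eq:bend} defined by this $e$ is injective. Let
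$K(B)$ be the largest subobject of $Y\otimes B$ such that $e\otimes B$ vanishes
on $X\otimes K(B)$. As $X\otimes(-)$ is exact, $K(B)$ exists and the kernel of
\eqref{eq:bend} is $\Hom(Z,K(B))$. Both sides of \eqref{eq:bend} are left exact
in $B$, so $K$ is a left exact subfunctor of $Y\otimes(-)$. It is bounded, and
$K(B)\otimes B'\subseteq K(B\otimes B')$. Moreover $K(\one)$ is a proper
subobject of $Y$, hence zero. By Lemma \ref{lem:max}, $K=0$.

Next we construct a left adjoint of $Y\otimes(-)$. Fix $Z$ and put
$A:=X\otimes Z$. We have just identified $\Hom(Z,Y\otimes(-))$ with a left exact
subfunctor $E$ of $\Hom(A,-)$. Let $\mathcal{S}$ be the set of subobjects
$A'\subseteq A$ such that the projection $A\rightarrow A/A'$ belongs to
$E(A/A')$. If $f\in E(B)$, then $f$ maps to zero in $E(B/\mathrm{Im}f)$. By left
exactness it comes from $E(\mathrm{Im}f)$, that is, $\ker f\in \mathcal{S}$.
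Applying this to $A\rightarrow A/A'\oplus A/A''$, we see that $\mathcal{S}$ is
closed under finite intersections. Since $A$ has finite length, $\mathcal{S}$
has a least element $A_{0}$. A morphism $f:A\rightarrow B$ then lies in $E(B)$
if and only if it vanishes on $A_{0}$. Thus $E$ is represented by
$L(Z):=A/A_{0}$.

So $Y\otimes(-)$ has a left adjoint $L$ such that $L(Z)$ is a quotient of
$X\otimes Z$. In particular $L$ is bounded and, by Corollary \ref{cor:adjoint},
$L(\one)$ is a left dual of $Y$. It is non-zero because $Y\neq 0$, and it is a
quotient of the simple object $X$. Hence $L(\one)\cong X$, and $Y$ is a right
dual of $X$.
\end{proof}

When there are finitely many simple objects, a dimension function always exists
in the transitive case. The first half of the next lemma is the usual
construction of the Frobenius--Perron dimension \cite[Section 3.3]{EGNO}. We
include it because our transitivity condition is one-sided.

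\begin{lemma}
\label{lem:FP}
Let $\cC$ be a transitive ring category with finitely many isomorphism classes
of simple objects. Then $\cC$ has a dimension function. Moreover, for each
simple $X$ there is a simple $Y$ such that $\one$ is a composition factor of
$Y\otimes X$.
\end{lemma}

\begin{proof}
We work in the real Grothendieck algebra, ordered coefficientwise with respect
to the basis of simple objects. Let $y$ be the sum of the basis elements. For
each basis element $x$ we have $xy\geq 1$, hence $xy^{2}\geq y$. So right
multiplication by $y$ has a non-negative matrix whose square is strictly
positive. By the Perron--Frobenius theorem it has a one-dimensional eigenspace
spanned by an element $r$ with strictly positive coefficients. This eigenspace
is stable under left multiplications, so $xr=d(x)r$ for an algebra map $d$ to
$\mathbb{R}$. Let $r_{1}>0$ be the coefficient of $1$ in $r$. For a basis
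element $x$ we have $xr\geq r_{1}x$, whence $d(x)>0$.

Let $J$ be the set of classes of simple objects $X$ such that no $Y\otimes X$
has $\one$ as a composition factor. Then $J$ spans a left ideal and $1\notin J$.
Let $\pi$ be the linear form which equals $d$ on $J$ and vanishes on the other
basis elements. Then $\pi(yx)-d(y)\pi(x)$ is zero for $x\in J$, is non-negative
for the other basis elements, and equals $\pi(y)$ for $x=1$. Therefore
\[
0=\pi(yr)-d(y)\pi(r)\geq r_{1}\pi(y),
\]
which forces $J$ to be empty.
\end{proof}

\begin{theorem}
\label{thm:finite}
A finite ring category is rigid if and only if it is transitive.
\end{theorem}

\begin{proof}
If $Y$ is a right dual of a simple $X$, then $e:X\otimes Y\rightarrow \one$ is
non-zero, hence an epimorphism. So a rigid ring category is transitive.
Conversely, a finite transitive ring category is admissible by Lemma
\ref{lem:FP}. By finiteness, the exact functor $X\otimes(-)$ has a left and a
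right adjoint. These are bounded, since they are respectively right and left
exact and there are finitely many simple objects. Corollary \ref{cor:adjoint}
gives both duals of $X$.
\end{proof}

In a semisimple category every additive functor is exact, so we obtain the
following.

\begin{corollary}
\label{cor:fusion}
Let $\cC$ be a finite semisimple $\Bbbk$-linear monoidal category with simple
unit. If for each simple $X$ there is $Y$ with $\Hom(\one,X\otimes Y)\neq 0$,
then $\cC$ is rigid. In particular this holds if $\cC$ is weakly rigid, or if
its Grothendieck ring is a fusion ring.
\end{corollary}

\section{The existence of a preantipode}

We return to a dual quasi-bialgebra $H$ and combine the two previous sections to
prove our main result.

\begin{theorem}
\label{thm:main}
Let $H$ be a dual quasi-bialgebra whose simple comodules have bounded dimension.
The following conditions are equivalent.
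\begin{enumerate}
\item[$(i)$] The adjunction $(F,G)$ is an equivalence, i.e.\ $H$ has a
preantipode.
\item[$(ii)$] $(V\hot H)^{coH}\neq 0$ for every simple right comodule $V$.
\item[$(iii)$] There is a linear map $S:H_{0}\rightarrow H$ which is non-zero on
each simple subcoalgebra and satisfies
\[
S(x_{2})_{1}\otimes x_{1}S(x_{2})_{2}=S(x)\otimes 1_{H}\qquad
\text{for all }x\in H_{0}.
\]
\end{enumerate}
In particular, the existence of a preantipode depends only on the coalgebra $H$
and its multiplication, and not on the reassociator.
\end{theorem}

\begin{proof}
$(i)\Rightarrow (iii)$ Restrict the preantipode to $H_{0}$. By \eqref{S3}, it
cannot vanish on a non-zero subcoalgebra.

$(iii)\Rightarrow (ii)$ Let $D$ be the simple subcoalgebra associated with $V$,
and choose $x\in D$ with $S(x)\neq 0$. Then $x_{1}\otimes S(x_{2})$ is a
non-zero coinvariant element of $D\hot H$, which is a direct sum of copies of
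$V\hot H$.

$(ii)\Rightarrow (i)$ A coinvariant element of $V\hot H$ lies in $V\otimes W$
for some finite-dimensional right subcomodule $W$ of $H$. So each simple $V$
admits a monomorphism $\Bbbk\rightarrow V\otimes W$ in $\M_{f}^{H}$. Hence
$\M_{f}^{H}$ is transitive, and it is admissible for $d=\dim_{\Bbbk}$. By
Theorem \ref{thm:pairing}, each simple $V$ has a left dual. We conclude by
Theorem \ref{thm:coradical}.
\end{proof}

We now turn to the still weaker condition
\begin{equation}
1_{H}\in DH\qquad \text{for every simple subcoalgebra }D\subseteq H.
\label{eq:unit}
\end{equation}

\begin{remark}
\label{rem:unit}
The coefficient coalgebra of a tensor product of comodules is the product of
their coefficient coalgebras. Moreover, $\Bbbk$ is a composition factor of a
finite-dimensional comodule exactly when $1_{H}$ lies in its coefficient
coalgebra. Thus \eqref{eq:unit} says that $\M_{f}^{H}$, or equivalently
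${^{H}\M_{f}}$, is transitive. By \eqref{eq:quasi}, the subcoalgebra $DH$ is a
right ideal. So \eqref{eq:unit} also says that $0$ and $H$ are the only
subcoalgebras which are right ideals, i.e.\ that $H$ is a simple object of
$\HM$.
\end{remark}

Define subcoalgebras of $H$ by $C_{1}:=H_{0}$ and $C_{n+1}:=H_{0}C_{n}$.

\begin{theorem}
\label{thm:simple}
Let $H$ be a dual quasi-bialgebra satisfying one of the following assumptions.
\begin{enumerate}
\item[$(a)$] $H_{0}$ is finite-dimensional and $\lim_{n}(\dim C_{n})^{1/n}=1$.
This holds, for instance, if $H$ is finite-dimensional.
\item[$(b)$] The simple comodules have bounded dimension and
$H_{0}H_{0}\subseteq H_{0}$.
\end{enumerate}
Then $H$ has a preantipode if and only if \eqref{eq:unit} holds.
\end{theorem}

\begin{proof}
If $H$ has a preantipode, then $\M_{f}^{H}$ is transitive, as we saw in the
proof of Theorem \ref{thm:main}. Conversely, assume \eqref{eq:unit}, so that
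$\M_{f}^{H}$ is admissible.

In case $(b)$, for each simple $V$ there is a simple $W$ such that $\Bbbk$ is a
composition factor of $V\otimes W$. This comodule has coefficients in $H_{0}$,
so it is semisimple and $\Bbbk$ embeds in it. Since $W$ embeds in $H$, Theorem
\ref{thm:main} applies.

In case $(a)$, we claim that the right comodule $V\otimes H$ has
finite-dimensional socle for each simple $V$. For a right comodule $N$, let
$N_{(n)}$ be the largest subcomodule with coefficients in $C_{n}$. The functor
$N\mapsto N_{(n)}$ is left exact, $N_{(1)}$ is the socle of $N$, and
$H_{(n)}=C_{n}$. Fix a finite-dimensional right subcomodule $W$ of $H$ and set,
for $U\in \M_{f}^{H}$,
\[
a_{n}(U):=\dim (U\otimes W)_{(n)},\qquad
b_{n}:=\max_{V\text{ simple}}\frac{a_{n}(V)}{\dim V}\leq \dim W.
\]
Then $a_{n}$ is subadditive on short exact sequences and
$a_{n}(\Bbbk)\leq \dim C_{n}$. Let $Y$ be the direct sum of a set of
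representatives of the simple comodules, and let $V$ be simple. The subcomodule
$Y\otimes (V\otimes W)_{(n)}$ of $Y\otimes (V\otimes W)\cong (Y\otimes V)\otimes W$
has coefficients in $C_{n+1}$. By Lemma \ref{lem:FP}, one of the composition
factors of $Y\otimes V$ is $\Bbbk$. Hence
\[
(\dim Y)\,a_{n}(V)\leq a_{n+1}(Y\otimes V)
\leq \dim C_{n+1}+(\dim Y\dim V-1)\,b_{n+1}.
\]
Divide by $\dim Y\dim V$ and put $q:=1-(\dim Y)^{-2}<1$. Since
$\dim V\leq \dim Y$, we get $b_{n}\leq \dim C_{n+1}+q\,b_{n+1}$. The sequence
$(b_{n})$ is bounded, so iteration gives
\[
b_{1}\leq \sum_{j\geq 0}q^{j}\dim C_{j+2}.
\]
The series converges by $(a)$, and its sum does not depend on $W$. This proves
the claim.

Let $V$ be simple and let $s$ be the dimension of the socle of $V\otimes H$. For
$Z\in \M_{f}^{H}$, the space $P(Z):=\Hom^{H}(Z,V\hot H)$ of right colinear maps
has dimension at most $s\dim Z$, by induction on the length of $Z$. It is a left
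comodule through the left coaction of $V\hot H$, so that $P(Z)^{\ast}$ is a
right comodule. For $B\in \M_{f}^{H}$, the cotensor product
$B\square_{H}(V\hot H)$ is isomorphic to $V\otimes B$ as a right comodule.
We get natural isomorphisms
\[
\Hom^{H}(Z,V\otimes B)\cong B\square_{H}P(Z)\cong \Hom^{H}(P(Z)^{\ast},B).
\]
Thus $V\otimes(-)$ has a bounded left adjoint. By Corollary \ref{cor:adjoint},
$V$ has a left dual, and Theorem \ref{thm:coradical} completes the proof.
\end{proof}

\begin{corollary}
A finite-dimensional quasi-bialgebra is a quasi-Hopf algebra if and only if, for
each simple module $V$, the trivial module is a composition factor of
$V\otimes W$ for some finite-dimensional module $W$. Dually, a
finite-dimensional dual quasi-bialgebra is a dual quasi-Hopf algebra if and only
if \eqref{eq:unit} holds.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{Sch}, a finite-dimensional quasi-bialgebra is a quasi-Hopf
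algebra if and only if its finite-dimensional modules have left duals. These
modules are the finite-dimensional right comodules over the linear dual, so
Theorems \ref{thm:known} and \ref{thm:simple} apply.
\end{proof}

For trivial reassociator, the growth assumption in $(a)$ can be removed.

\begin{proposition}
\label{pro:bialgebra}
A bialgebra $H$ whose simple comodules have bounded dimension is a Hopf algebra
if and only if $1_{H}\in DH\cap HD$ for every simple subcoalgebra $D$. If
$H_{0}$ is finite-dimensional, then \eqref{eq:unit} is enough.
\end{proposition}

\begin{proof}
Necessity follows from the antipode axioms, and the second statement follows
from the first by Lemma \ref{lem:FP}. Assume that $1_{H}\in DH\cap HD$ for all
$D$.

Let $V$ be a finite-dimensional vector space, and let $N\subseteq V\otimes H$ be
stable under the right action and the right coaction of $H$ on the second
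factor. For $X\in {^{H}\M_{f}}$ set
\[
\Phi(X):=\{v^{i}\otimes x^{i}\in V\otimes X\mid
v^{i}\otimes x_{-1}^{i}\otimes x_{0}^{i}\in N\otimes X\},
\]
and regard this vector space as a trivial comodule. Then $\Phi$ is bounded and
left exact, and $\Phi(X)\otimes Y\subseteq \Phi(X\otimes Y)$ as vector spaces.
By Lemma \ref{lem:max}, $\Phi(X)=V'\otimes X$, where
$V':=\Phi(\Bbbk)=\{v\in V\mid v\otimes 1_{H}\in N\}$. Each element of $N$ lies
in $\Phi(X)$ for some finite-dimensional subcoalgebra $X$. Hence
$N=V'\otimes H$.

Now let $V$ be a right comodule and let $N$ be the image of the endomorphism
$v\otimes h\mapsto v_{0}\otimes v_{1}h$ of $V\otimes H$. Applying
$V\otimes \varepsilon$ we find $V'=V$, so this endomorphism is surjective. Let
$C$ be a finite-dimensional subcoalgebra and take for $V$ the left regular
$C^{\ast}$-module. The endomorphism is then left multiplication by the inclusion
$C\rightarrow H$ in the convolution algebra $\Hom_{\Bbbk}(C,H)=C^{\ast}\otimes H$.
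So the inclusion has a right inverse. The same argument for
$H^{\mathrm{op,cop}}$ gives a left inverse. By uniqueness, the inverses for
varying $C$ glue to an antipode.
\end{proof}

\begin{remark}
We have not been able to decide whether \eqref{eq:unit} implies the existence of
a preantipode for every dual quasi-bialgebra whose simple comodules have bounded
dimension. By Theorem \ref{thm:main}, the only missing step is to pass from a
trivial composition factor of some $V\otimes W$ to a trivial subcomodule of
some $V\otimes W'$.
\end{remark}

The bound on the dimensions, on the other hand, cannot be dropped. The example
below is built from the category of crystals, which is known to be weakly rigid
but not rigid, see e.g.\ \cite[Proposition 2F.6]{AHT}.

\begin{example}
\label{ex:crystal}
Let $\Bbbk=\mathbb{C}$ and $H=\mathcal{O}(SL_{2})$. This Hopf algebra is
cosemisimple, with one simple comodule $V_{n}$ of dimension $n+1$ for each
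$n\geq 0$. Let $\mathcal{B}$ be the linearized category of
$\mathfrak{sl}_{2}$-crystals. It is a semisimple monoidal category whose simple
objects $B_{n}$ have the same fusion rules as the $V_{n}$, and its associativity
constraint is that of vector spaces. The object $B_{1}$ has a basis $\{+,-\}$,
and the trivial component of $B_{1}\otimes B_{1}$ consists of the single word
$+-$. So, up to scalars, the only morphism $c:\one\rightarrow B_{1}\otimes B_{1}$
inserts this word, and the only morphism $e:B_{1}\otimes B_{1}\rightarrow \one$
takes its coefficient. Since $e$ kills the words beginning with $-$, we have
$(B_{1}\otimes e)(c\otimes B_{1})=0$. No other simple object pairs non-trivially
with $B_{1}$, so $B_{1}$ has no left dual.

Choose a linear equivalence $E:\M_{f}^{H}\rightarrow \mathcal{B}$ with
$E(V_{n})=B_{n}$. Choose isomorphisms
$E(V_{m})\otimes E(V_{n})\cong E(V_{m}\otimes V_{n})$, given by the unit
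constraints when $mn=0$, and extend them additively to a natural isomorphism.
The associativity constraint of $\mathcal{B}$ then pulls back to a natural
colinear automorphism of $U\otimes V\otimes W$, for $U,V,W\in \M_{f}^{H}$. It
satisfies the Pentagon Axiom and is the identity when one factor is $\Bbbk$. As
in Majid's reconstruction theorem \cite[Section 9.4]{Maj}, naturality forces it
to have the form \eqref{eq:constraint} for a convolution invertible
$\omega:H^{\otimes 3}\rightarrow \Bbbk$. Colinearity gives \eqref{eq:quasi}, and
the other two properties say that $\omega$ is a unital $3$-cocycle.

Thus $H$, with its usual multiplication and comultiplication, is a dual
quasi-bialgebra with reassociator $\omega$, and its category of
finite-dimensional right comodules is monoidally equivalent to $\mathcal{B}$. By
Theorem \ref{thm:known} it has no preantipode, although it has one for the
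trivial reassociator. The usual antipode is bijective and satisfies \eqref{S1}
and \eqref{S2}, which do not involve $\omega$. So conditions $(ii)$ and $(iii)$
of Theorem \ref{thm:main} hold, and so does \eqref{eq:unit}, while the structure
theorem fails.
\end{example}

\end{document}
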